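\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\numberwithin{equation}{section}
\begin{document}

\noindent
{\Large\bf Non-symmetric distorted Brownian motion: a short proof via Dirichlet problems on bounded sets}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} R\"ockner, Shin and Trutnau proved that the stochastic differential equation of non-symmetric distorted Brownian motion has a unique strong solution from every point at which the underlying density is positive, and that these solutions form a strong Feller process associated with the corresponding Dirichlet form. We give a short proof under the same hypotheses. It rests on the fact that the solution of a Dirichlet problem on a bounded set is both the resolvent of the killed diffusion and a Galerkin approximation of the resolvent of the form. Capacities, regularity theory for measures and the construction of processes from Dirichlet forms are not needed. We also include short proofs of pathwise uniqueness and of the non-explosion theorem for Muckenhoupt weights.}

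\section{Introduction}
This note deals with the closure in $L^2(\R^d,m)$, $m:=\rho\,dx$, of the bilinear form
\begin{equation}\label{form}
\E(f,g):=\frac12\int\langle\nabla f,\nabla g\rangle\,dm-\int\langle B,\nabla f\rangle\,g\,dm,\qquad f,g\in C_0^\infty(\R^d),
\end{equation}
and with the stochastic differential equation
\begin{equation}\label{sde}
X_t=x+W_t+\int_0^t b(X_s)\,ds,\quad t<\zeta,\qquad b:=\frac{\nabla\rho}{2\rho}+B,
\end{equation}
where $\zeta$ denotes the lifetime. The hypotheses (H1)--(H3), stated in Section \ref{S2}, allow $\rho$ to vanish and $b$ to be unbounded and discontinuous.

The general theory of Dirichlet forms solves \eqref{sde} only outside an unspecified set of starting points. For $B=0$, Albeverio, Kondratiev and R\"ockner \cite{AKR} showed that one can start anywhere in $E:=\{\rho>0\}$. R\"ockner, Shin and Trutnau \cite{RST} treated the non-symmetric case. They proved that the solutions starting in $E$ are strong and unique and that their transition function is a regular version of the semigroup of $\E$. In particular, conservativeness of $\E$ rules out explosion.

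Their proof leads from the form to the process. Elliptic regularity for measures and analyticity of the semigroup on $L^r$ give transition kernels. Strict capacities give a Hunt process, which is then rebuilt for all starting points in $E$. The equation is recovered from a martingale problem, and strong uniqueness is taken from Krylov and R\"ockner \cite{KR}. The survey \cite{ST} and the extensions to variable diffusion coefficients in \cite{LT,LST} proceed in the same direction.

Our first aim is to prove this result (Theorem \ref{main}) by going from the process to the form. We exhaust $E$ by smooth bounded sets $U_n$ and solve
\[
\lambda u_n-\tfrac12\Delta u_n-\langle b,\nabla u_n\rangle=f\ \text{ in }U_n,\qquad u_n=0\ \text{ on }\partial U_n.
\]
By It\^o's formula, $u_n$ is the resolvent of the solution killed on leaving $U_n$, so it tends to the resolvent of $X$. By integration by parts, $u_n$ is a Galerkin approximation of the resolvent of $\E$, so it tends to that resolvent as well. The question of Markov uniqueness does not arise, because killing selects the closure of \eqref{form}. The same Dirichlet problem yields pathwise uniqueness, so we do not use \cite{KR}. The only result on elliptic equations that we quote is the solvability of the Dirichlet problem for the Laplacian in $H^{2,p}$. Our second aim is a direct proof of the non-explosion theorem of \cite{RST} for Muckenhoupt weights (Theorem \ref{muck}).

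The individual tools are known. Girsanov's transformation was used to construct distorted Brownian motion in \cite{MZ}, and was related to non-symmetric forms with singular lower order terms in \cite{CZ}. In \cite{CGP} it is used for singular Hamiltonian systems, whose semigroup is identified under an assumption of essential $m$-dissipativity. Approximation by Dirichlet boundary conditions underlies Stannat's construction of semigroups \cite{St}, and $H^{2,p}$-resolvents on balls are combined with Dirichlet forms in \cite{Lee}. Our uniqueness proof is a version of Zvonkin's method \cite{Zv}, in the spirit of \cite{FGP,FF}; for a version on bounded domains see \cite{HS}. Further sources are named where they are used.

Section \ref{S2} contains the hypotheses and the Galerkin approximation. In Section \ref{S3} we solve \eqref{sde}, and in Section \ref{S4} we identify its semigroup. Section \ref{S5} treats Muckenhoupt weights.

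\section{The Dirichlet form and Dirichlet problems on bounded sets}\label{S2}
Sobolev spaces $H^{k,q}$, and spaces $L^q$ in which no measure is indicated, refer to Lebesgue measure. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$, and
\[
\|f\|_H^2:=\int\big(\tfrac12|\nabla f|^2+f^2\big)\,dm.
\]
Open balls are denoted by $B_r(x)$, and $\M$ is the Hardy--Littlewood maximal operator. Constants $C$ may change from line to line.

Fix $d\ge1$ and a finite $p>d$ with $p\ge2$. Until the end of Section \ref{S4} we work under the hypotheses of \cite{RST}:
\begin{itemize}
\item[(H1)] $\rho=\xi^2$ with $\xi\in H^{1,2}_{loc}(\R^d)$, $\rho>0$ a.e., and $|\nabla\rho|/\rho\in L^p_{loc}(\R^d,m)$.
\item[(H2)] $|B|\in L^p_{loc}(\R^d,m)$, and $\int\langle B,\nabla f\rangle\,dm=0$ for all $f\in C_0^\infty(\R^d)$.
\item[(H3)] $\big|\int\langle B,\nabla f\rangle g\,dm\big|\le c_0\|f\|_H\|g\|_H$ for some $c_0$ and all $f,g\in C_0^\infty(\R^d)$.
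\end{itemize}

\begin{lemma}\label{rho}
The function $\rho$ belongs to $H^{1,p}_{loc}(\R^d)$ and has a continuous version.
\end{lemma}
\begin{proof}
Since $\rho\in H^{1,1}_{loc}$, the chain rule gives $|\nabla(\rho+\varepsilon)^{1/p}|^p\le(|\nabla\rho|/\rho)^p\rho\in L^1_{loc}$ for all $\varepsilon>0$. Hence $\rho^{1/p}\in H^{1,p}_{loc}$. By Morrey's embedding $\rho^{1/p}$ has a continuous version, and the claims follow by taking the $p$-th power.
\end{proof}

We use this version. Then $E:=\{\rho>0\}$ is open, its complement is a null set, and $|b|\in L^p_{loc}(E)$. We fix a Borel version of $b$, and bounded open sets $U_n$ with smooth boundary such that $\overline U_n\subset U_{n+1}$ and $\bigcup_nU_n=E$. On each $U_n$, $\rho$ is bounded above and away from zero.

Applying (H2) to $f^2$ gives $\E(f,f)=\frac12\int|\nabla f|^2dm$, and by (H3) $\E$ is bounded with respect to $\|\cdot\|_H$. The space $H:=\{f\in H^{1,2}_{loc}(E):\|f\|_H<\infty\}$ is complete. So $\E$ is closable, and the domain $D(\E)$ of its closure is the closure of $C_0^\infty(\R^d)$ in $H$. Let $(T_t)_{t>0}$ be the associated contraction semigroup on $L^2(m)$ and $G_\lambda=\int_0^\infty e^{-\lambda t}T_t\,dt$, $\lambda>0$, its resolvent. With $\E_\lambda:=\E+\lambda(\cdot,\cdot)$, the function $G_\lambda f\in D(\E)$ is characterized by
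\[
\E_\lambda(G_\lambda f,v)=(f,v),\qquad v\in D(\E)
\]
(see \cite[Chapter I]{MR}). Extending functions by zero, we regard $V_n:=H_0^{1,2}(U_n)$ as an increasing sequence of subspaces of $D(\E)$.

The next lemma replaces the fact that $\{\rho=0\}$ has capacity zero \cite{Fu}.

\begin{lemma}\label{cut}
Let $\chi_k:=(k\rho-1)^+\wedge1$, and let $\varphi$ be a Lipschitz function with compact support in $\R^d$. Then $\chi_k\varphi\in H^{1,p}(\R^d)$ has compact support in $E$, and $\chi_k\varphi\to\varphi$ in $H$. In particular, $\bigcup_nV_n$ is dense in $D(\E)$.
\end{lemma}
\begin{proof}
The function $\chi_k$ vanishes on $\{\rho\le1/k\}$ and increases to $1$ on $E$, and
\[
|\nabla\chi_k|\le2\,\frac{|\nabla\rho|}{\rho}\,1_{\{\rho<2/k\}}.
\]
Since $|\nabla\rho|/\rho\in L^2_{loc}(\R^d,m)$, dominated convergence applies.
\end{proof}

Put $Lu:=\frac12\Delta u+\langle b,\nabla u\rangle$, and recall that $H^{2,p}(U_n)$ is compactly embedded in $C^1(\overline U_n)$. For $u\in H^{2,p}(U_n)$ and $v\in V_n$ we have
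\begin{equation}\label{ibp}
-\int Lu\,v\,dm=\frac12\int\langle\nabla u,\nabla v\rangle\,dm-\int\langle B,\nabla u\rangle v\,dm,
\qquad\int\langle B,\nabla v\rangle\,dm=0.
\end{equation}
Indeed, for $v\in C_0^\infty(U_n)$ these are an integration by parts and (H2), and all terms are continuous in $v\in V_n$. For $v\in C_0^\infty(U_n)$ we also have $|B|v\in L^2(m)$, so formula \eqref{form} remains valid for all $f\in D(\E)$ and $g=v$. Using continuity in $v$ again, we get
\begin{equation}\label{gen}
\E(u,v)=-(Lu,v)\qquad\text{if }u\in D(\E),\ u|_{U_n}\in H^{2,p}(U_n),\ v\in V_n.
\end{equation}

\begin{prop}\label{dir}
Let $\lambda>0$ and $D_n:=H^{2,p}(U_n)\cap H_0^{1,p}(U_n)$.
\begin{itemize}
\item[(i)] The operator $\lambda-L:D_n\to L^p(U_n)$ has a bounded inverse $G^n_\lambda$.
\item[(ii)] If $f\in C_0^\infty(E)$, then $G_\lambda^nf\to G_\lambda f$ in $H$ as $n\to\infty$.
\end{itemize}
\end{prop}
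\begin{proof}
(i) The Laplacian is an isomorphism from $D_n$ onto $L^p(U_n)$ \cite[Theorem 9.15]{GT}; for $d=1$ this is elementary. The operator $u\mapsto\lambda u-\langle b,\nabla u\rangle$ is compact, since it factors through $C^1(\overline U_n)$. By the Fredholm alternative it suffices to prove injectivity. If $u\in D_n\subset V_n$ and $(\lambda-L)u=0$, then $\E_\lambda(u,u)=0$ by \eqref{gen}, so $u=0$.

(ii) We use C\'ea's argument \cite{Ce}. Let $e_n:=G_\lambda f-G^n_\lambda f$. By \eqref{gen}, $\E_\lambda(e_n,v)=0$ for all $v\in V_n$. Hence, for all such $v$,
\[
(\lambda\wedge1)\|e_n\|_H^2\le\E_\lambda(e_n,e_n)=\E_\lambda(e_n,G_\lambda f-v)\le C\|e_n\|_H\|G_\lambda f-v\|_H,
\]
with $C$ independent of $n$. Now apply Lemma \ref{cut}.
\end{proof}

\section{Strong solutions and pathwise uniqueness}\label{S3}
Let $E_\Delta=E\cup\{\Delta\}$ be the one-point compactification of $E$. A \emph{solution} of \eqref{sde} is an adapted $E_\Delta$-valued process, on a stochastic basis carrying a Brownian motion $W$, that has the following properties almost surely. It is continuous and $E$-valued on $[0,\zeta)$ and equals $\Delta$ afterwards. If $\zeta<\infty$, it leaves every compact subset of $E$ before $\zeta$. For $t<\zeta$ it satisfies \eqref{sde} and, as required in \cite{KR,RST}, $\int_0^t|b(X_s)|^2ds<\infty$.

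Let $\tau_n$ be the exit time of a path from $U_n$. We first fix $n$ and $x\in U_n$ and switch the drift off at $\tau_n$:
\begin{equation}\label{stop}
X_t=x+W_t+\int_0^{t\wedge\tau_n(X)}b(X_s)\,ds,\qquad\int_0^{t\wedge\tau_n(X)}|b(X_s)|^2ds<\infty,\qquad t\ge0.
\end{equation}
Let $Y$ be the coordinate process under the Wiener measure $\Q_x$ with starting point $x$. We write $\Q_x[\,\cdot\,]$ for expectations. The heat kernel is bounded by $t^{-d/2}$, so Jensen's inequality gives
\begin{equation}\label{heat}
\Q_x[g(Y_t)^2]\le t^{-d/q}\|g\|_{L^q(\R^d)}^2,\qquad 2\le q<\infty.
\end{equation}
For $q=p$ the right-hand side is integrable at $t=0$. We may therefore define
\[
M_t:=\int_0^{t\wedge\tau_n}\langle b(Y_s),dY_s\rangle,\qquad Z^n_t:=\exp\big(M_t-\tfrac12\langle M\rangle_t\big).
\]

\begin{lemma}\label{girs}
Equation \eqref{stop} has a weak solution whose law on $[0,t]$ is $Z^n_t\,d\Q_x$ for every $t$. Moreover,
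\[
\varepsilon_n(t):=\sup_{x\in U_n}\Q_x[(Z^n_t-1)^2]^{1/2}\to0\qquad\text{as }t\downarrow0.
\]
\end{lemma}
\begin{proof}
Let $I_t:=6\int_0^t(1_{U_n}|b|^2)(Y_s)\,ds\ge6\langle M\rangle_t$. By \eqref{heat}, $\alpha(t):=\sup_{y\in\R^d}\Q_y[I_t]\le Ct^{1-d/p}$. Expanding the exponential and using the Markov property (Khas'minskii's lemma), we get $\sup_y\Q_y[e^{I_t}]\le(1-\alpha(t))^{-1}$ when $\alpha(t)<1$. By the Markov property again, $\sup_y\Q_y[e^{I_t}]$ is finite for all $t$. Thus Novikov's condition holds, and Girsanov's theorem gives the first claim. For small $t$, the Cauchy--Schwarz inequality yields
\[
\Q_x[(Z^n_t)^2]\le\Q_x\big[e^{4M_t-8\langle M\rangle_t}\big]^{1/2}\,\Q_x\big[e^{6\langle M\rangle_t}\big]^{1/2}\le(1-\alpha(t))^{-1/2}.
\]
Since $\Q_x[Z_t^n]=1$, the second claim follows.
\end{proof}

\begin{lemma}\label{ito}
Let $X$ be any solution of \eqref{stop}. Then almost surely $X$ spends no time in a given null set, and $\int_0^tg(X_s)^2ds<\infty$ for given $g\in L^p(\R^d)$ and all $t$. For $u\in H^{2,p}(\R^d)$,
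\[
u(X_t)=u(x)+\int_0^tLu(X_s)\,ds+\int_0^t\langle\nabla u(X_s),dW_s\rangle,\qquad t\le\tau_n.
\]
\end{lemma}
\begin{proof}
Switch off the drift also when $\int_0^\cdot|b(X_s)|^2ds$ reaches $k$. By Girsanov's theorem the resulting process has a law equivalent to $\Q_x$ on $[0,t]$. It coincides with $X$ on $[0,t]$ with a probability that tends to $1$ as $k\to\infty$. Hence the law of $X$ on $[0,t]$ is absolutely continuous with respect to $\Q_x$, and the first two claims follow from \eqref{heat}.

Choose $u_k\in C_0^\infty(\R^d)$ with $u_k\to u$ in $H^{2,p}$. Then $u_k$ and $\nabla u_k$ converge uniformly. By \eqref{heat} and absolute continuity, $\int_0^t|\Delta(u_k-u)|(X_s)\,ds\to0$ in probability. So we can pass to the limit in It\^o's formula for $u_k$.
\end{proof}

\begin{lemma}\label{uniq}
Pathwise uniqueness holds for \eqref{stop}.
\end{lemma}
\begin{proof}
For $a\in C_0^\infty(U_n;\R^d)$, let $u:=G_1^n(b-a)$ componentwise, and extend $u$ from $U_n$ to $H^{2,p}(\R^d)$ by a bounded extension operator. Then $\sup|\nabla u|\le C\|b-a\|_{L^p(U_n)}$, so we can choose $a$ such that $u$ has Lipschitz constant at most $1/2$. The map $\Phi(y):=y+u(y)$ satisfies
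\[
|y-z|\le2|\Phi(y)-\Phi(z)|,\qquad L\Phi=b+Lu=u+a\ \text{ in }U_n,
\]
and $F:=u+a$ is Lipschitz. By the pointwise inequality for Sobolev functions \cite{BH}, for $y,z$ outside a null set,
\[
|\nabla u(y)-\nabla u(z)|\le|y-z|\,(g(y)+g(z)),\qquad g:=C\M|\nabla^2u|\in L^p(\R^d).
\]

Let $X,X'$ be solutions with the same $W$, and put $\tau:=\tau_n(X)\wedge\tau_n(X')$ and $\Xi:=\Phi(X)-\Phi(X')$. By Lemma \ref{ito}, up to time $\tau$,
\[
d\Xi_t=\big(F(X_t)-F(X'_t)\big)\,dt+\big(\nabla u(X_t)-\nabla u(X'_t)\big)\,dW_t.
\]
Thus the drift of $|\Xi_t|^2$ is at most $|\Xi_t|^2dJ_t$, where
\[
J_t:=C\int_0^t\big(1+g(X_s)^2+g(X'_s)^2\big)\,ds
\]
is finite by Lemma \ref{ito}. Consequently $e^{-J_{t\wedge\tau}}|\Xi_{t\wedge\tau}|^2$ is a nonnegative local supermartingale starting at $0$, and so it vanishes. Hence $X=X'$ up to $\tau$. The two exit times therefore agree, and \eqref{stop} gives $X=X'$ at all times.
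\end{proof}

\begin{thm}\label{strong}
For every $x\in E$ and every Brownian motion $W$, equation \eqref{sde} has a solution $X$ adapted to the augmented filtration of $W$. It is pathwise unique and unique in law. If $x\in U_n$, then up to time $\tau_n$ it coincides with the solution $X^n$ of \eqref{stop}, whose law on $[0,t]$ is $Z_t^n\,d\Q_x$.
\end{thm}
\begin{proof}
We use the Yamada--Watanabe theorem \cite[Lemma 21.17]{Ka}: for an It\^o equation with progressive coefficients and a given starting point, weak existence and pathwise uniqueness imply strong existence, and every solution is the same measurable function of $W$. We apply it to \eqref{stop} with $\int_0^{t\wedge\tau_n}|b(X_s)|^2ds$ as an additional component, so that the finiteness of this integral is part of being a solution. By Lemmas \ref{girs} and \ref{uniq}, we obtain a unique strong solution $X^n$ with the stated law.

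If $X$ solves \eqref{sde}, or if $X=X^{n+1}$, then $x+W_t+\int_0^{t\wedge\tau_n(X)}b(X_s)\,ds$ solves \eqref{stop} and so equals $X^n_t$. This proves uniqueness. It also shows that we may define $X:=X^n$ up to time $\tau_n$, and $X:=\Delta$ from time $\zeta:=\lim_n\tau_n$ on. This process is a solution, because $\tau_n<\tau_{n+1}$ whenever $\tau_n<\infty$.
\end{proof}

\section{Strong Feller property and identification of the semigroup}\label{S4}
Let $\P_x$ be the law of the solution starting at $x\in E$, and put $P_tf(x):=\EE_x[f(X_t);\,t<\zeta]$. For Borel $f\ge0$, Theorem \ref{strong} gives
\[
P_tf(x)=\sup_n\Q_x[Z_t^nf(Y_t);\,t<\tau_n].
\]
Each $Z^n_t1_{\{t<\tau_n\}}$ is a multiplicative functional of Brownian motion. So the process killed at $\tau_n$ is Markov, and by monotone convergence $X$ is a Markov process with the Borel transition function $(P_t)$. The formula also shows that $P_t(x,\cdot)\ll m$ for $t>0$.

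The following small-time comparison with Brownian motion is the classical argument for Feynman--Kac semigroups (cf.\ \cite{ChZ}).

\begin{lemma}\label{feller}
For $t>0$, $P_t$ maps bounded Borel functions into $C_b(E)$.
\end{lemma}
\begin{proof}
Let $|f|\le1$ and $0<s<t$. Put $g:=P_{t-s}f$ on $E$ and $g:=0$ elsewhere. Since $P_tf=P_sg$, and $X_s=X^n_s$ on $\{s<\tau_n\}$, we have for $x\in U_n$
\[
\big|P_tf(x)-\Q_x[g(Y_s)]\big|\le2\P_x(\tau_n\le s)+\varepsilon_n(s)\le2\Q_x(\tau_n\le s)+3\varepsilon_n(s).
\]
As $s\downarrow0$, the right-hand side tends to $0$ locally uniformly in $U_n$. The functions $x\mapsto\Q_x[g(Y_s)]$ are continuous, and hence so is $P_tf$.
\end{proof}

\begin{lemma}\label{ident}
For $t>0$ and $f\in L^2(m)$, we have $P_tf=T_tf$ $m$-a.e.
\end{lemma}
\begin{proof}
Let $f$ be bounded and Borel. On $\overline U_n$, the function $u:=G_\lambda^nf$ is the restriction of a function in $H^{2,p}(\R^d)$. It has a bounded gradient and vanishes on $\partial U_n$. Applying Lemma \ref{ito} to $e^{-\lambda t}u(X_t)$ and taking expectations, we obtain
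\begin{equation}\label{key}
G_\lambda^nf(x)=\EE_x\int_0^{\tau_n}e^{-\lambda t}f(X_t)\,dt,\qquad x\in U_n.
\end{equation}
Now let $f\in C_0^\infty(E)$ and $n\to\infty$. By Proposition \ref{dir}(ii),
\[
G_\lambda f=\int_0^\infty e^{-\lambda t}P_tf\,dt\qquad m\text{-a.e.}
\]
For $0\le g\in C_0^\infty(E)$, the bounded right-continuous functions $t\mapsto(P_tf,g)$ and $t\mapsto(T_tf,g)$ thus have the same Laplace transform, so they coincide. In other words, the measures $\int g(x)P_t(x,\cdot)\,m(dx)$ and $T_t^*g\,dm$ on $E$ agree on $C_0^\infty(E)$, and hence are equal. This gives $(P_tf,g)=(T_tf,g)$ for all nonnegative $f\in L^2(m)$, and the claim follows.
\end{proof}

In particular $T_t$ is sub-Markovian. It extends by monotone approximation to $L^2(m)+L^\infty(m)$, and Lemma \ref{ident} remains true on this space. We shall consider the further condition
\begin{itemize}
\item[(H4)] $\E$ is conservative, that is, $T_t1=1$ $m$-a.e.\ for all $t>0$.
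\end{itemize}

\begin{lemma}\label{infty}
For every $x\in E$, $\P_x$-a.s.\ on $\{\zeta<\infty\}$, we have $|X_t|\to\infty$ as $t\uparrow\zeta$.
\end{lemma}
\begin{proof}
Let $0\le\varphi\in C_0^\infty(\R^d)$ and $f:=(1-L)\varphi\in L^2(m)$. By \eqref{gen} and Lemma \ref{cut}, $G_1f=\varphi$. By Lemma \ref{ident}, for $m$-a.e.\ $x$ the integral $\int_0^\zeta e^{-s}f(X_s)\,ds$ converges absolutely and has $\P_x$-mean $\varphi(x)$. For $t<\zeta$,
\[
e^{-t}\varphi(X_t)=\varphi(x)-\int_0^te^{-s}f(X_s)\,ds+\int_0^te^{-s}\langle\nabla\varphi(X_s),dW_s\rangle,
\]
and the last term is an $L^2$-bounded martingale. So, for these $x$, $e^{-t}\varphi(X_t)$ has a limit of mean zero as $t\uparrow\zeta$. Being nonnegative, the limit is zero.

Taking $\varphi=1$ on $B_k(0)$, $k\ge1$, we see that $\Lambda:=\{\zeta<\infty,\ \liminf_{t\uparrow\zeta}|X_t|<\infty\}$ is $\P_y$-null for $m$-a.e.\ $y$. For arbitrary $x\in E$ and $s>0$ we conclude that
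\[
\P_x(\Lambda,\ s<\zeta)=\int\P_y(\Lambda)\,P_s(x,dy)=0.
\]
Now let $s\downarrow0$.
\end{proof}

The following theorem contains Proposition 2.9 and Theorems 2.12, 3.6 and 4.1 of \cite{RST}.

\begin{thm}\label{main}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] For every $x\in E$, equation \eqref{sde} has a strong solution, which is pathwise unique and unique in law.
\item[(ii)] The laws $(\P_x)_{x\in E}$ form a Hunt process on $E$ with continuous paths in $E_\Delta$. If the lifetime is finite, the path tends to infinity in $\R^d$. In particular, it does not reach $\{\rho=0\}$.
\item[(iii)] The transition function is strong Feller on $E$ and absolutely continuous with respect to $m$, and $P_tf=T_tf$ $m$-a.e.\ for $f\in L^2(m)+L^\infty(m)$. Thus the process is associated with the closure of \eqref{form}.
\item[(iv)] (H4) holds if and only if $\P_x(\zeta=\infty)=1$ for every $x\in E$.
\end{itemize}
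\end{thm}
\begin{proof}
Part (i) is Theorem \ref{strong}, and (iii) follows from Lemmas \ref{feller} and \ref{ident}. By Lemma \ref{infty} the paths are continuous in $E_\Delta$ on all of $[0,\infty)$. A Markov process with continuous paths and $P_tC_b(E)\subset C_b(E)$ is strong Markov for the usual augmented filtration, by the standard discretization of stopping times. This proves (ii). Finally, $\P_x(t<\zeta)=P_t1(x)$ is a continuous version of $T_t1$, which gives (iv).
\end{proof}

By continuity, our kernels $P_t$ are those of \cite{RST}, where $P_tf$ is also shown to be continuous for $f\in L^r(m)$, $p\le r<\infty$. We do not need this property, but it follows from the usual absorption argument for interior estimates.

\begin{prop}
If $t>0$ and $f\in L^r(m)$ with $2\le r\le\infty$, then $P_tf\in C(E)$.
\end{prop}
\begin{proof}
Since $L^r(m)\subset L^2(m)+L^\infty(m)$, Lemma \ref{feller} and truncation reduce the claim to a bound $P_tf\le C\|f\|$, locally uniformly in $E$, for bounded $f\ge0$ in $L^2(m)$. Take a ball $Q=B_R(x_0)\subset U_n$ so small that $\varepsilon_n\le1$ on $[0,R^2]$, and put
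\[
\delta(t,x):=\sqrt t\wedge(R-|x-x_0|),\qquad S:=\sup_{t>0,\,x\in Q}\delta(t,x)^{d/2}P_tf(x)<\infty.
\]
Fix $(t,x)$, and let $\delta=\delta(t,x)$ and $s=\eta\delta^2$ with $0<\eta\le1/2$. If $\sigma$ is the exit time from $B_{\delta/2}(x)$, then
\[
P_tf(x)=\EE_x[P_{t-s}f(X_s);\,s<\sigma]+\EE_x[P_{t-\sigma}f(X_\sigma);\,\sigma\le s].
\]
We use the Cauchy--Schwarz inequality and $\Q_x[(Z_s^n)^2]\le2$. By \eqref{heat} with $q=2$ and Lemma \ref{ident}, the first term is at most $Cs^{-d/4}\|P_{t-s}f\|_{L^2(Q)}\le Cs^{-d/4}\|f\|$. In the second term $\delta(t-\sigma,X_\sigma)\ge\delta/2$, and $\P_x(\sigma\le s)^2\le2\Q_x(\sigma\le s)\le8d\eta$. Hence $S\le C\eta^{-d/4}\|f\|+C\sqrt\eta\,S$, and a small $\eta$ gives $S\le C\|f\|$.
\end{proof}

\section{Non-explosion for Muckenhoupt $A_\beta$-weights}\label{S5}
We now assume only (H1) and (H2). Let $1\le\beta\le2$. The weight $\rho$ belongs to $A_\beta$, with constant $A\ge1$, if for all balls $Q$
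\[
\Big(\frac1{|Q|}\int_Q\rho\,dx\Big)\Big(\frac1{|Q|}\int_Q\rho^{-1/(\beta-1)}dx\Big)^{\beta-1}\le A.
\]
For $\beta=1$ the second factor is read as $\operatorname{ess\,sup}_Q\rho^{-1}$. H\"older's inequality then gives, for $g\ge0$,
\begin{equation}\label{avg}
\frac1{|Q|}\int_Qg\,dx\le\Big(\frac A{m(Q)}\int_Qg^\beta dm\Big)^{1/\beta}\le A^{1/\beta}m(Q)^{-1/2}\|g\|.
\end{equation}
Taking $g=1_{Q'}$ in the first inequality, we obtain
\begin{equation}\label{vol}
m(Q)\le A\,(|Q|/|Q'|)^\beta\,m(Q')\qquad\text{for balls }Q'\subset Q.
\end{equation}
Since $A_\beta\subset A_2$, Muckenhoupt's theorem \cite{Mu} says that $\M$ is bounded on $L^2(m)$.

\begin{lemma}\label{sector}
Let $\rho\in A_\beta$ with $1\le\beta\le2$, and let $N>2$, $N\ge\beta d$. If $|B|\in L^N_{loc}(\R^d,m)$ and $B$ is essentially bounded outside a compact set $K$, then (H3) holds.
\end{lemma}
\begin{proof}
We follow Hedberg's proof of the Sobolev inequality \cite{He}. Let $K\subset B_R(0)$, $v\in C_0^\infty(B_R(0))$ and $g:=|\nabla v|$. For $x\in B_R(0)$ and $r\le2R$, \eqref{vol} with $Q=B_{3R}(0)$ gives $m(B_r(x))\ge r^N/C$. By \eqref{avg}, the average of $g$ over $B_r(x)$ is therefore at most $Cr^{-N/2}\|g\|$. Summing over the radii $r=2^{1-j}R$, $j\ge0$, we get
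\begin{align*}
|v(x)|\le C\int\frac{g(y)\,dy}{|x-y|^{d-1}}
&\le C\sum_r r\min\big(\M g(x),\,r^{-N/2}\|g\|\big)\\
&\le C\,\M g(x)^{1-2/N}\|g\|^{2/N}.
\end{align*}
The last step splits the sum into two geometric series where the entries of the minimum cross. With $q:=2N/(N-2)$, Muckenhoupt's theorem yields $\|v\|_{L^q(m)}\le C\|\nabla v\|$.

Fix $\eta\in C_0^\infty(B_R(0))$ with $\eta=1$ on $K$. For every $w\in C_0^\infty(\R^d)$,
\[
\|Bw\|\le\|B\|_{L^\infty(K^c)}\|w\|+\|B\|_{L^N(K,m)}\|\eta w\|_{L^q(m)}\le C\|w\|_H.
\]
Now (H3) follows from the Cauchy--Schwarz inequality.
\end{proof}

The next proof is an energy estimate in the manner of Gaffney \cite{Ga}. More general criteria can be found in \cite{GiT}.

\begin{lemma}\label{cons}
Assume (H1)--(H3). If $|B|\le\kappa$ a.e.\ outside a compact set $K\ne\emptyset$, and $m(B_r(0))$ grows at most polynomially in $r$, then (H4) holds.
\end{lemma}
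\begin{proof}
Let $\lambda>\frac12+\kappa$ and $h_n:=1-\lambda G_\lambda^n1$ on $U_n$. Then $Lh_n=\lambda h_n$, and by \eqref{key}
\[
h_n(x)=\EE_x[e^{-\lambda\tau_n}]\to h(x):=\EE_x[e^{-\lambda\zeta}].
\]
Let $\phi\in H^{1,p}(\R^d)$ have compact support in $U_n$. We use the first identity in \eqref{ibp} with $u=h_n$, $v=h_n\phi^2$, and the second with $v=h_n^2\phi^2$. Together they give
\[
\lambda\int h_n^2\phi^2dm+\frac12\int|\nabla(h_n\phi)|^2dm=\int h_n^2\Big(\frac12|\nabla\phi|^2-\phi\langle B,\nabla\phi\rangle\Big)dm.
\]
Dropping the second term and letting $n\to\infty$, we obtain
\[
\lambda\int h^2\phi^2dm\le\int h^2\Big(\frac12|\nabla\phi|^2+|B|\,|\phi|\,|\nabla\phi|\Big)dm.
\]
By Lemma \ref{cut} and $|B|\in L^2_{loc}(\R^d,m)$, this extends to all Lipschitz $\phi$ with compact support in $\R^d$. Take $\phi=(w-\varepsilon)^+$, where $w:=e^{-\operatorname{dist}(\cdot,K)}\in L^2(m)$. Then $|\nabla\phi|\le w1_{K^c}$ a.e., and letting $\varepsilon\downarrow0$ gives
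\[
\lambda\|hw\|^2\le(\tfrac12+\kappa)\|hw\|^2<\infty.
\]
Hence $h=0$ $m$-a.e., and so $T_t1=P_t1=1$ $m$-a.e.
\end{proof}

The last theorem contains \cite[Theorem 5.5]{RST}, where $N\ge\beta d+\log_2A$ is assumed.

\begin{thm}\label{muck}
Assume (H1) and (H2). Let $\rho\in A_\beta$ with $1\le\beta\le2$. Suppose that $|B|\in L^N_{loc}(\R^d,m)$ for some $N>2$ with $N\ge\beta d$, and that $B$ is essentially bounded outside a compact set. Then (H3) and (H4) hold, and Theorem \ref{main} applies with $\zeta=\infty$ for every starting point in $E$.
\end{thm}
\begin{proof}
Lemma \ref{sector} gives (H3). By \eqref{vol}, $m(B_r(0))\le Cr^{\beta d}$ for $r\ge1$, so Lemma \ref{cons} gives (H4).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR} S. Albeverio, Yu. Kondratiev, M. R\"ockner, \emph{Strong Feller properties for distorted Brownian motion and applications to finite particle systems with singular interactions}, Contemp. Math. 317 (2003), 15--35.
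\bibitem{BH} B. Bojarski, P. Haj{\l}asz, \emph{Pointwise inequalities for Sobolev functions and some applications}, Studia Math. 106 (1993), 77--92.
\bibitem{Ce} J. C\'ea, \emph{Approximation variationnelle des probl\`emes aux limites}, Ann. Inst. Fourier 14 (1964), 345--444.
\bibitem{CGP} Z.-Q. Chen, M. Grothaus, O. Pfohl, \emph{Hypocoercivity for Hamiltonian diffusions with singular drift}, arXiv:2607.02777.
\bibitem{CZ} Z.-Q. Chen, Z. Zhao, \emph{Diffusion processes and second order elliptic operators with singular coefficients for lower order terms}, Math. Ann. 302 (1995), 323--357.
\bibitem{ChZ} K. L. Chung, Z. Zhao, \emph{From Brownian motion to Schr\"odinger's equation}, Springer, 1995.
\bibitem{FF} E. Fedrizzi, F. Flandoli, \emph{Pathwise uniqueness and continuous dependence for SDEs with nonregular drift}, arXiv:1004.3485.
\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, \emph{Flow of diffeomorphisms for SDEs with unbounded H\"older continuous drift}, arXiv:0907.3668.
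\bibitem{Fu} M. Fukushima, \emph{Energy forms and diffusion processes}, in: Mathematics + Physics, Vol. 1, World Scientific, 1985, 65--97.
\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. 12 (1959), 1--11.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GiT} M. Gim, G. Trutnau, \emph{Conservativeness criteria for generalized Dirichlet forms}, arXiv:1605.04846.
\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{HS} Y. Hu, Q. Shi, \emph{Strong solution of stochastic differential equations with discontinuous and unbounded coefficients}, arXiv:2301.02625.
\bibitem{Ka} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.
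\bibitem{KR} N. V. Krylov, M. R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift}, Probab. Theory Related Fields 131 (2005), 154--196.
\bibitem{Lee} H. Lee, \emph{Resolvent approaches to elliptic regularity in stationary Fokker--Planck equations}, arXiv:2602.13727.
\bibitem{LST} H. Lee, W. Stannat, G. Trutnau, \emph{Analytic theory of It\^o-stochastic differential equations with non-smooth coefficients}, arXiv:2012.14410.
\bibitem{LT} H. Lee, G. Trutnau, \emph{Existence, uniqueness and ergodic properties for time-homogeneous It\^o-SDEs with locally integrable drifts and Sobolev diffusion coefficients}, arXiv:1708.01152.
\bibitem{MR} Z.-M. Ma, M. R\"ockner, \emph{Introduction to the theory of (non-symmetric) Dirichlet forms}, Springer, 1992.
\bibitem{MZ} P.-A. Meyer, W. A. Zheng, \emph{Construction de processus de Nelson r\'eversibles}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 12--26.
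\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.
\bibitem{RST} M. R\"ockner, J. Shin, G. Trutnau, \emph{Non-symmetric distorted Brownian motion: strong solutions, strong Feller property and non-explosion results}, arXiv:1503.08273.
\bibitem{ST} J. Shin, G. Trutnau, \emph{On singular stochastic differential equations and Dirichlet forms}, arXiv:1611.04885.
\bibitem{St} W. Stannat, \emph{(Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 99--140.
\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974), 129--149.
\end{thebibliography}
\end{document}
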